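# Ewald's conjecture holds up to a polylogarithmic factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ewald conjectured in 1988 that every smooth Fano $n$-polytope is unimodularly equivalent to a subpolytope of $[-1,1]^n$. The best general bound has been $[-n,n]^n$. We prove the statement for $[-R,R]^n$ with $R=O(\log^5 n)$. We also prove that every smooth Fano polytope has lattice width at most $4$. Finally, we prove Oda's integer decomposition conjecture for smooth polytopes at all points whose distance from the boundary is at least polylogarithmic in the number of facets.

## 1. Introduction

A full-dimensional lattice polytope $P\subset\mathbb R^n$ is *smooth* if the primitive edge vectors at each vertex form a basis of $\mathbb Z^n$. Let $u_1,\dots,u_m$ be its primitive outer facet normals. A smooth $P$ is *monotone* if $P=\{x:\langle u_i,x\rangle\le1\text{ for all }i\}$. The polytopes $\operatorname{conv}(u_1,\dots,u_m)$ dual to monotone polytopes are the *smooth Fano polytopes*. The *Ewald set* of $P$ is
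$$\mathcal E(P)=\mathbb Z^n\cap P\cap(-P).$$
For monotone $P$, the set $\mathcal E(RP)$ contains a basis of $\mathbb Z^n$ exactly when the dual polytope is $\mathrm{GL}_n(\mathbb Z)$-equivalent to a subpolytope of $[-R,R]^n$. Ewald [Ew] conjectured that $R=1$ always works. Nill conjectured that $\mathcal E(P)$ contains a basis for every smooth $P$ with $0$ in its interior (see [CPS]). Oda's conjecture says that, for smooth $P$, every lattice point of $kP$ is a sum of $k$ lattice points of $P$.

**Previous results.** Ewald's conjecture is known for $n\le7$ (Øbro [Ø2]). It is also known for special classes, notably the deeply monotone polytopes of Crespo, Pelayo and Santos [CPS] and, more generally, polytopes whose normals form a unimodular configuration (Tu [T1]; see also [T2]). For arbitrary monotone polytopes, the best bound I know is $R=n$, due to Øbro [Ø1, §3]. Payne [Pa] and McDuff [Mc] pointed out that it is not even known whether $\mathcal E(P)\neq\{0\}$.

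Oda's conjecture holds for polytopes whose edge lengths exceed a quadratic function of $n$ [Gu]. It was recently proved for $n=3$; see Curtis and Liu [CL] and the earlier proof, communicated by Michałek, that they cite.

**New results.** Throughout, $c,C>0$ are absolute constants that may change from line to line, and $\log$ is the natural logarithm.

**Theorem A.** *For every monotone $n$-polytope $P$, the set $\mathcal E(RP)$ contains a basis of $\mathbb Z^n$, where $R=C\log^5(2n)$.*

For the question of Payne and McDuff, the loss is only a factor of $2$, and sometimes there is none.

**Theorem B.** *Let $P$ be a monotone $n$-polytope.*

1. *We have $|\mathcal E(2P)|\ge1.01^n$. In particular, every smooth Fano polytope has lattice width at most $4$.*
2. *If no edge of $P$ has lattice length one, then $|\mathcal E(P)|\ge1.01^n$.*
3. *The successive minima of $P\cap(-P)$ have geometric mean less than $3$.*

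Ewald's conjecture predicts that all these minima equal $1$.

Theorem A rests on a result about all smooth polytopes. For any real interior point $p$ of $P$, write
$$P-p=\{x:\langle u_i,x\rangle\le b_i\},\qquad K_p=(P-p)\cap(p-P)=\{x:|\langle u_i,x\rangle|\le b_i\}.$$
Thus $b_i$ is the lattice distance from $p$ to the $i$-th facet. The *covering radius* $\mu(K)$ is the least $r$ with $rK+\mathbb Z^n=\mathbb R^n$.

**Theorem C.** *If $P$ is smooth and $b_i\ge\beta\ge1$ for all $i$, then*
$$\mu(K_p)\le C\log^2(2n)\sqrt{\frac{\min\{n,\log m\}}{\beta}}.$$

**Corollary D.** *Let $P$ be smooth, and let $p\in P$ have lattice distance at least $C\log^4(2n)\min\{n,\log m\}$ from every facet.*

1. *If $k\ge1$ is an integer and $kp\in\mathbb Z^n$, then $kp$ is a sum of $k$ lattice points of $P$.*
2. *If $p=0$, then $\mathcal E(P)$ generates $\mathbb Z^n$.*

The proof in [CL] treats separately the points near the boundary and the points far from it. Part 1 settles the far points in every dimension. Smoothness is essential here. For even $q$, the barycenter of $\operatorname{conv}(0,e_1,e_2,(1,1,q))$ is half-integral and has distance $q/4$ from each facet, but it is not the midpoint of two lattice points of the tetrahedron.

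I do not prove the exact conjectures of Ewald, Nill or Oda.

**Method.** We choose a random vertex of $P$ and show that its edge vectors are short on average (§2). This gives lower bounds on the determinants of sublattices, from which Theorem C follows (§3). In §4 we combine Theorem C with the edge basis at a well-chosen vertex to build a short basis. An explicit version of the averaging argument gives Theorem B (§5).

Besides textbook facts, we use three published theorems.

* **Casagrande [Ca].** A monotone $n$-polytope has at most $3n$ facets.
* **Regev and Stephens-Davidowitz [RS].** If every sublattice of a Euclidean lattice $\Lambda$ of rank $n$ has determinant at least $1$, then $\sum_{w\in\Lambda}e^{-\pi t^2|w|^2}\le 3/2$ for $t=10(\log n+2)$.
* **Vaaler [Va].** Every section of $[-\frac12,\frac12]^m$ by an $n$-dimensional linear subspace has $n$-volume at least $1$.

## 2. A random vertex

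In §§2–3 we assume the hypotheses of Theorem C, and put $\hat u_i=u_i/b_i$.

For a vertex $v$ of $P-p$, let $I(v)$ index the $n$ facets through $v$. For $i\in I(v)$, let $e_{v,i}$ be the primitive vector along the edge at $v$ that leaves facet $i$. Smoothness gives $\langle u_j,e_{v,i}\rangle=-\delta_{ij}$ for $i,j\in I(v)$. Hence
$$v=-\sum_{i\in I(v)}b_ie_{v,i}.\tag{1}$$
Choose $v$ at random, with probability $\nu(v)$ proportional to $\prod_{i\in I(v)}b_i^{-1}$. These probabilities are the Wachspress coordinates of $p$, so the identity $\mathbb Ev=0$ below is classical [Wa].

For a differentiable convex function $\varphi$, put
$$D_\varphi(x,h)=\varphi(x+h)-\varphi(x)-\langle\nabla\varphi(x),h\rangle\ge0.$$

**Lemma 1.** *We have $\mathbb Ev=0$, and $\mathbb E|\langle\hat u_i,v\rangle|\le2$ for all $i$. For every differentiable convex $\varphi:\mathbb R^n\to\mathbb R$,*
$$\mathbb E\sum_{i\in I(v)}b_iD_\varphi(v,e_{v,i})\le\mathbb E\langle\nabla\varphi(v),v\rangle.$$

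*Proof.* Let $\ell_{v,i}\ge1$ be the lattice length of the edge at $v$ in direction $e_{v,i}$. The number $\nu(v)b_i$ depends only on the $n-1$ facets containing this edge, so it is the same at both endpoints. The two contributions of each edge therefore cancel in the following sum:
$$\mathbb E\sum_{i\in I(v)}b_i\,\frac{\varphi(v+\ell_{v,i}e_{v,i})-\varphi(v)}{\ell_{v,i}}=0.$$
For linear $\varphi$, this and (1) give $\mathbb Ev=0$. Since $\langle\hat u_i,v\rangle$ has mean zero and is at most $1$, its absolute value has mean at most $2$.

For convex $\varphi$, each difference quotient is at least
$$\varphi(v+e_{v,i})-\varphi(v)=D_\varphi(v,e_{v,i})+\langle\nabla\varphi(v),e_{v,i}\rangle.$$
Now use (1) again. ∎

**Lemma 2.** *Let $T:\mathbb R^n\to\mathbb R^d$ be a linear map such that $T\mathbb Z^n$ is a lattice of rank $d$. Let $B\subset\mathbb R^d$ be an origin-symmetric convex body whose support function satisfies $\mathbb Eh_B(Tv)\le2d$. Then*
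$$\det(T\mathbb Z^n)\operatorname{vol}(B)\le(C/\sqrt\beta)^d.$$

*Proof.* Consider the convex function $\varphi(y)=\log\int_Be^{\langle\xi,y\rangle}d\xi$. Let $\xi_y$ be a random point of $B$ with density $e^{\langle\xi,y\rangle-\varphi(y)}$, and let $\Sigma_y$ be its covariance matrix. Then $\nabla\varphi(y)=\mathbb E\xi_y\in B$, so $\langle\nabla\varphi(y),y\rangle\le h_B(y)$.

We have $D_\varphi(y,h)=\log\mathbb Ee^Y$, where $Y=\langle\xi_y-\mathbb E\xi_y,h\rangle$. The variable $Y$ is centered and log-concave, so $(\mathbb E|Y|)^2\ge c\,\mathbb EY^2$ by Borell's lemma. Also $e^s\ge1+s+\frac12s_+^2$ and $\mathbb EY_+^2\ge\frac14(\mathbb E|Y|)^2$. Hence
$$D_\varphi(y,h)\ge\log(1+c\,h^{\mathsf T}\Sigma_yh).$$
By Lemma 1 applied to $\varphi\circ T$, some vertex $v$ satisfies, with $y=Tv$,
$$h_B(y)+\beta\sum_{i\in I(v)}D_\varphi(y,Te_{v,i})\le4d.\tag{2}$$

Choose linearly independent $h_1,\dots,h_d$ among the vectors $Te_{v,i}$, and put $\sigma_j^2=h_j^{\mathsf T}\Sigma_yh_j$. By convexity of $s\mapsto\log(1+e^s)$ and (2),
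$$1+c\Big(\prod_j\sigma_j^2\Big)^{1/d}\le\prod_j(1+c\sigma_j^2)^{1/d}\le e^{4/\beta}\le1+\frac{e^4}\beta.$$
The $h_j$ lie in $T\mathbb Z^n$, so Hadamard's inequality gives
$$\det(T\mathbb Z^n)\sqrt{\det\Sigma_y}\le\prod_j\sigma_j\le(C/\sqrt\beta)^d.$$

It remains to bound $\det\Sigma_y$ from below. Since $B$ is symmetric, $e^{\varphi(y)}\ge\operatorname{vol}B$. By (2), the density of $\xi_y$ is therefore at most $e^{4d}/\operatorname{vol}B$, and its entropy is at least $\log\operatorname{vol}B-4d$. This entropy is at most that of a Gaussian with the same covariance, namely $\frac12\log\det(2\pi e\Sigma_y)$. Thus $\sqrt{\det\Sigma_y}\ge c^d\operatorname{vol}B$. ∎

## 3. The covering radius

Let $\mathcal G$ be the compact convex set of positive semidefinite matrices $G$ with $\hat u_i^{\mathsf T}G\hat u_i\le1$ for all $i$. For a rational subspace $W$, let $\delta_G(W)$ be the determinant (covolume) of $W\cap\mathbb Z^n$ with respect to $G$. We set $\delta_G(0)=1$.

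**Lemma 3.** *Put $\alpha=c\sqrt{\beta/\log(2n)}$. For every rational subspace $W$ of dimension $d\ge1$, some $G\in\mathcal G$ has $\delta_G(W)\ge\alpha^d$.*

*Proof.* Let the rows of $A$ be a basis of $W\cap\mathbb Z^n$, so that $A\mathbb Z^n=\mathbb Z^d$. Maximize $\det(AS)$ over the compact set of $n\times d$ matrices $S$ with $|S^{\mathsf T}\hat u_i|\le1$ for all $i$. The maximum is positive. For a maximizer, put
$$G=SS^{\mathsf T}\in\mathcal G,\qquad T=(AS)^{-1}A,\qquad\theta_i=S^{\mathsf T}\hat u_i.$$
Then $\delta_G(W)=\det(AS)=1/\det(T\mathbb Z^n)$.

In a direction $Z$, the derivative of $\log\det(AS)$ is $\operatorname{tr}(TZ)$, and that of $\frac12|S^{\mathsf T}\hat u_i|^2$ is $\operatorname{tr}(\theta_i\hat u_i^{\mathsf T}Z)$. The direction $-S$ strictly decreases every active constraint. So the Karush–Kuhn–Tucker conditions hold:
$$T=\sum_{i\in N}c_i\theta_i\hat u_i^{\mathsf T},\qquad c_i>0,\quad|\theta_i|=1\quad(i\in N),$$
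for some index set $N$. By Carathéodory's theorem we may assume $|N|\le nd\le n^2$. From $TS=I_d$ we get $\sum c_i\theta_i\theta_i^{\mathsf T}=I_d$. Hence these $\theta_i$ span $\mathbb R^d$, and $\sum c_i=d$.

Let $B=\{\xi:|\langle\theta_i,\xi\rangle|\le1\text{ for }i\in N\}$. By Lemma 1,
$$\mathbb Eh_B(Tv)\le\sum_{i\in N}c_i\,\mathbb E|\langle\hat u_i,v\rangle|\le2d.$$
A centered Gaussian with covariance $I_d/(2\log(4n^2))$ lies in $B$ with probability at least $\frac12$, by a union bound. Bounding its density gives $\operatorname{vol}B\ge(c/\sqrt{\log(2n)})^d$. Lemma 2 finishes the proof. ∎

Next we find one form that works for all $W$. The use of a filtration follows the approach to covering radii in [RS] and [RR].

**Lemma 4.** *There is a positive definite $G$ with $\hat u_i^{\mathsf T}G\hat u_i\le\log_2(2n)$ for all $i$, such that every sublattice of $\mathbb Z^n$ of rank $k$ has $G$-determinant at least $(\alpha/2)^k$.*

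*Proof.* For each rational $V\ne0$, choose $G_V\in\mathcal G$ maximizing $\delta_G(V)$. By Lemma 3 it is positive definite on $V$. Suppose $G$ is positive definite on $V$ and $W\subset V$ is rational. Then $\delta_G(V/W):=\delta_G(V)/\delta_G(W)$ is the determinant of the quotient lattice in the quotient norm, so it is monotone in $G$.

Let $d=\dim V$, and let $W\subset V$ have dimension $k\ge d/2$. Since $(G_V+G_W)/2\in\mathcal G$,
$$\alpha^k\,\delta_{G_V}(V/W)\le\delta_{G_V+G_W}(V)\le2^{d/2}\delta_{G_V}(V).$$
Therefore $\delta_{G_V}(W)\ge(\alpha/2)^k$.

Now let $V'\subset V$ minimize $\delta_{G_V}(W)(\alpha/2)^{-\dim W}$ over rational $W\subset V$, with $\dim V'$ as small as possible. A minimum exists, because only finitely many sublattices have determinant below a given bound. The value at $W=0$ is $1$, so the previous paragraph gives $\dim V'<d/2$. By minimality, every rank $k$ sublattice of $(V\cap\mathbb Z^n)/(V'\cap\mathbb Z^n)$ has determinant at least $(\alpha/2)^k$ in the quotient norm of $G_V$.

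Put $V_0=\mathbb R^n$ and $V_{j+1}=V_j'$. At most $\log_2(2n)$ of these spaces are nonzero. Let $G$ be the sum of the corresponding $G_{V_j}$.

For a sublattice $\Lambda$, put $\Lambda_j=\Lambda\cap V_j$. The $G$-determinant of $\Lambda$ is the product of those of the quotients $\Lambda_j/\Lambda_{j+1}$. Each quotient embeds in $V_j/V_{j+1}$. The $G$-distance from a point to $\operatorname{span}\Lambda_{j+1}$ is at least its $G_{V_j}$-distance to $V_{j+1}$. So the previous paragraph bounds each factor, and the lemma follows. ∎

**Proof of Theorem C.** Take $G$ from Lemma 4 and $t=10(\log n+2)$, and put $\Gamma=(2t/\alpha)^2G$. By [RS],
$$\sum_{w\in\mathbb Z^n}e^{-\pi w^{\mathsf T}\Gamma w}\le\frac32.$$
Every $a$ in the polar body $K_p^\circ=\operatorname{conv}(\pm\hat u_i)$ satisfies $a^{\mathsf T}\Gamma a\le\rho^2$, where $\rho=C\log^2(2n)/\sqrt\beta$.

We finish with Banaszczyk's Gaussian argument [Ba]. By Poisson summation,
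$$\Theta(z):=\sum_{x\in z+\mathbb Z^n}e^{-\pi x^{\mathsf T}\Gamma^{-1}x}=\sqrt{\det\Gamma}\sum_{w\in\mathbb Z^n}e^{-\pi w^{\mathsf T}\Gamma w}\cos(2\pi\langle w,z\rangle).$$
So $\Theta(z)/\sqrt{\det\Gamma}\in[\frac12,\frac32]$ for all $z$. Fix $z$, and choose $X\in z+\mathbb Z^n$ with probability proportional to $e^{-\pi X^{\mathsf T}\Gamma^{-1}X}$. Completing the square gives, for all $w\in\mathbb R^n$,
$$\mathbb Ee^{2\pi\langle w,X\rangle}=e^{\pi w^{\mathsf T}\Gamma w}\,\frac{\Theta(z-\Gamma w)}{\Theta(z)}\le3e^{\pi w^{\mathsf T}\Gamma w}.$$
Hence $\Pr(\langle a,X\rangle>s\rho)\le3e^{-\pi s^2}$ for $a\in K_p^\circ$ and $s>0$.

A union bound over the $2m$ points $\pm\hat u_i$ shows that $z+\mathbb Z^n$ meets $C\rho\sqrt{\log m}\,K_p$. Alternatively, take a $\frac12$-net of $K_p^\circ$ in its own norm. It has at most $5^n$ points and determines the norm of $K_p$ within a factor of $2$. A union bound over the net shows that $z+\mathbb Z^n$ meets $C\rho\sqrt n\,K_p$. ∎

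**Proof of Corollary D.** Choose the constant so that $\mu(K_p)\le\frac13$. Given $z\in\mathbb Z^n$ and $k\ge1$, pick lattice points $s_j\in\frac jkz+\frac13K_p$ with $s_0=0$ and $s_k=z$. The $k$ differences $s_j-s_{j-1}$ sum to $z$ and lie in $\frac zk+\frac23K_p$.

For part 1, take $z=kp$ and use $p+K_p\subset P$. For part 2, take $k$ so large that $z/k\in\frac13K_0$. ∎

## 4. A short basis

From now on $P$ is monotone and $p=0$. The random vertex is then uniform. Let $f$ be the number of vertices, $K=P\cap(-P)$, and $\|x\|=\max_i|\langle u_i,x\rangle|$. Since $m\le3n$, Theorem C gives
$$\mu:=\mu(K)\le C\log^{5/2}(2n).\tag{3}$$

Fix a facet $F_i$. The *level* of a vertex is the nonnegative integer $y(v)=1-\langle u_i,v\rangle$. The *weight* of an edge with primitive direction $e$ is $|\langle u_i,e\rangle|$. We ignore edges of weight zero. The levels of the endpoints of an edge differ by at least its weight.

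Let $k^+(v)$ and $k^-(v)$ be the total weights of the edges going up and down from $v$. By (1),
$$k^+(v)-k^-(v)=1-y(v).\tag{4}$$
Each vertex of level $0$ has exactly one upward edge, of weight $1$. We call these edges the *legs* of $F_i$.

Let $\tau_i(v)=k^+(v)+k^-(v)$. This is the $\ell_1$-norm of $u_i$ in the coordinates given by the edge basis at $v$.

**Lemma 5.** *For $s\ge1$, we have $\Pr(\tau_i(v)>s)\le3/\sqrt s$.*

*Proof.* Let $t\ge1$ be an integer, and sum (4) over the vertices of level less than $t$. This shows that the edges from levels below $t$ to levels at least $t$ have total weight at most $f$. Hence $\mathbb E[k^-(v)\mathbf 1_{y(v)=t}]\le1$.

We have $\tau_i=1$ at level $0$, and $\tau_i\le2k^-$ at all other levels. Also $\mathbb Ey=1$. By Markov's inequality,
$$\Pr(\tau_i>s)\le\Pr(y>\sqrt s)+\frac1s\,\mathbb E\big[2k^-\mathbf 1_{1\le y\le\sqrt s}\big]\le\frac3{\sqrt s}.\qquad∎$$

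**Proof of Theorem A.** By Lemma 5 and $m\le3n$, some vertex satisfies
$$\sum_{i=1}^m\tau_i^{9/20}\le Cn.\tag{5}$$
Use its edge basis $e_1,\dots,e_n$ as coordinates. Then $\|x\|_\infty\le\|x\|$. By (5), there is an integer $L$ with $1\le L\le C\log(2n)$ and $\|e_j\|\le2^L$ for all $j$.

Let $\tau=C_0L^{5/2}$, where $C_0$ is a large absolute constant. Let $H$ be the matrix, possibly empty, whose rows are the $u_i$ with $\tau_i>\tau$. Then
$$\|x\|\le\tau\|x\|_\infty\qquad\text{for }x\in\ker H.\tag{6}$$
Since $\log_2(1+s)\le Cs^{1/20}$, inequality (5) gives
$$h:=\sum_{\tau_i>\tau}\log_2(1+\tau_i)\le C\tau^{-2/5}n\le\frac n{10(L+1)}.$$
The map $H$ takes at most $2^h$ values on $\{0,1\}^n$.

*Step 1: a basis with few long vectors.* Let $J\subset[n]$ be maximal such that $H$ is injective on the $0/1$ vectors supported in $J$. Then $|J|\le h$.

For $j\notin J$, two distinct $0/1$ vectors supported in $J\cup\{j\}$ have the same image. They must differ in coordinate $j$. Their difference gives a vector $f_j\in\{0,\pm1\}^n\cap\ker H$, supported in $J\cup\{j\}$, with $j$-th coordinate $1$. By (6), $\|f_j\|\le\tau$. The set
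$$\{e_j:j\in J\}\cup\{f_j:j\notin J\}\tag{7}$$
is a basis of $\mathbb Z^n$. It remains to eliminate the vectors $e_j$ with $j\in J$.

*Step 2: spare coordinates.* Among the $0/1$ vectors supported outside $J$, some fiber of $H$ has at least $2^{n-2h}\ge2^{0.9n}$ elements. Since $\sum_{k\le n/10}\binom nk\le2^{n/2}$, the Sauer–Shelah lemma gives a set $S\subset[n]\setminus J$ with $|S|\ge n/10$ such that this fiber projects onto $\{0,1\}^S$.

Taking differences, every vector of $\{0,\pm1\}^S$ extends to a vector of $\{0,\pm1\}^n\cap\ker H$. Every $w\in\mathbb Z^S$ is a sum of $\|w\|_\infty$ vectors of $\{0,\pm1\}^S$. By (6), it therefore extends to a vector of $\mathbb Z^n$ of norm at most $\tau\|w\|_\infty$.

Let $M=\{x\in\mathbb Z^n:x|_S=0\}$. The vectors in (7) with index outside $S$ form a basis of $M$.

*Step 3: binary expansions in $M$.* Given $z\in M$, choose $x\in\mathbb Z^n$ with $\|x-z/2\|\le\mu$. Then $\|x|_S\|_\infty\le\mu$. Subtracting from $x$ the extension of $x|_S$ given by Step 2, we obtain $z'\in M$ with
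$$\|z'-z/2\|\le r:=(1+\tau)\mu.$$
For $j\in J$, put $z_0=e_j$ and $z_{l+1}=z_l'$. By induction, $\|z_l\|\le2^{L-l}+2r$. Set $x_{j,l}=z_l-2z_{l+1}$ for $l<L$, and $x_{j,L}=z_L$. Then
$$e_j=\sum_{l=0}^L2^lx_{j,l},\qquad x_{j,l}\in M,\qquad\|x_{j,l}\|\le2r+1.$$

*Step 4: exchange.* This step is in the spirit of Higman's linearization trick. Since $(L+1)|J|\le|S|$, we can choose distinct vectors $g_{j,l}$, for $j\in J$ and $0\le l\le L$, among the $f_s$ with $s\in S$. Put $g_{j,L+1}=0$. In (7), replace each $g_{j,l}$ by
$$g'_{j,l}=g_{j,l}-2g_{j,l+1}+x_{j,l}.$$
This leaves the basis of $M$ unchanged and is unitriangular modulo $M$. So we still have a basis of $\mathbb Z^n$. By telescoping,
$$\sum_{l=0}^L2^lg'_{j,l}=g_{j,0}+e_j.$$
We may therefore replace each $e_j$, $j\in J$, by $g_{j,0}$.

Every vector of the resulting basis has norm at most $3\tau+2r+1$. By (3), this is at most $C\log^5(2n)$. ∎

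## 5. Dimension-free bounds

Let $U$ be the $m\times n$ matrix with rows $u_i$. Let $\eta$ be the fraction of the edges of $P$ that have lattice length one.

**Proposition 6.** $\log\det(U^{\mathsf T}U)\le(1.361+0.805\,\eta)\,n$.

**Proof of Theorem B from Proposition 6.** Put $\Delta=\sqrt{\det(U^{\mathsf T}U)}$. Then $\Delta\le2.96^n$ always, and $\Delta\le1.98^n$ if $\eta=0$. The set $U(K/2)$ is a central section of $[-\frac12,\frac12]^m$, so Vaaler's theorem gives $\operatorname{vol}(K/2)\ge1/\Delta$. Part 3 now follows from Minkowski's second theorem.

Let $k\ge1$ be an integer. By averaging, some translate of the interior of $\frac{k+1}2K$ contains at least $(k+1)^n/\Delta$ lattice points. Their differences from a fixed one have norm less than $k+1$. The norm is integer-valued on $\mathbb Z^n$, so these differences lie in $kK$. Thus
$$|\mathcal E(kP)|\ge(k+1)^n/\Delta.$$
Taking $k=2$ and $k=1$ gives the bounds in parts 1 and 2. A nonzero point of $\mathcal E(2P)$ is an integer functional with values in $[-2,2]$ on the dual polytope, which gives the width bound. ∎

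To prove the proposition we need two numerical inequalities. Let $\psi(x)=x$ for $0\le x\le1$, and $\psi(x)=1+\log x$ for $x\ge1$. This function is increasing, concave and subadditive, and
$$1+\log x\le\psi(x)\le\min\{x,\,2\sqrt{x/e}\}.$$
For integers $t\ge2$, put
$$a_t=\tfrac32(t-\tfrac12)^{-1/2},\qquad\varepsilon_t=\tfrac14(t-\tfrac12)^{-3/2}.$$

**Lemma 7.**

(i) *For $t\ge2$, we have $\log(1/\varepsilon_t)-1+\varepsilon_t\le(t-1)a_t$.*

(ii) *For $s\ge2$, $w\ge1$ and $t\ge s+w$, we have $\psi(\varepsilon_sw^2)+\psi(\varepsilon_tw^2)\le w(a_s-a_t)$.*

*Proof.* (i) With $z=\sqrt{t-1/2}$, the right side minus the left side is
$$\tfrac32z-\tfrac3{4z}-3\log z-\tfrac1{4z^3}+1-\log4.$$
For $t=2,3,4$ this exceeds $0.09$, $0.07$ and $0.10$ respectively. Its derivative in $z$ is at least $3(2z^2-4z+1)/(4z^2)$, which is positive for $z\ge\sqrt{3.5}$.

(ii) By monotonicity we may take $t=s+w$. Put $\sigma=s-\frac12$ and $q=\sqrt{\sigma/(\sigma+w)}$, and multiply both sides by $\sqrt\sigma/w$. The right side becomes $\frac32(1-q)$. The left side becomes at most
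$$\min\{\tfrac14(q^{-2}-1),\ e^{-1/2}\sigma^{-1/4}\}+\tfrac14q(1-q^2).$$
If $q\ge0.55$, this is at most $\frac14(1-q)(q^{-2}+q^{-1}+q+q^2)\le\frac32(1-q)$. If $q\le0.55$, it is at most $0.55+0.1<\frac32(1-q)$, because $\sigma\ge\frac32$. ∎

**Proof of Proposition 6.** Fix a facet $F_i$, with levels and weights as in §4. Call a vertex *special* if it has level $2$ and is adjacent to a level $1$ vertex with $k^-=1$. Call the other vertices of level at least $2$ *ordinary*.

Define the *cost* of a vertex $v\notin F_i$ by
$$\kappa_i(v)=\log\Big(1+\sum w^2\Big),$$
where $w$ runs over the weights of the edges at $v$. If $v$ is special, take instead the minimum of this number and $\log3$.

*Step 1: costs bound the determinant.* We claim that, for every vertex $v$,
$$\log\det(U^{\mathsf T}U)\le\sum_{i\notin I(v)}\kappa_i(v).\tag{8}$$
In the edge basis at $v$, the matrix $U$ consists of $-I_n$ and a matrix $E$ with rows indexed by $i\notin I(v)$. So
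$$\det(U^{\mathsf T}U)=\det(I_n+E^{\mathsf T}E)=\det(I_{m-n}+EE^{\mathsf T}).$$
This is the Gram determinant of the rows of $(E\mid I_{m-n})$. Row $i$ has squared length $1+\sum w^2$.

Suppose $v$ is special for $F_i$, and let $v_0$ be a neighbor as in the definition. By (4), $v_0$ has one downward edge $e_{v_0,j}$ and one upward edge $e_{v_0,l}$, both of weight $1$. Hence $u_i=u_l-u_j$ and $v=v_0+e_{v_0,l}$. It follows that $j\in I(v)$, and that $v$ has level $1$ for $F_l$. So row $i$ minus row $l$ has squared length $3$.

Make this subtraction whenever it shortens row $i$. We only subtract rows of level $1$ from rows of level $2$, so the Gram determinant is unchanged. Hadamard's inequality gives (8).

*Step 2: prices.* Fix $F_i$ again. We give a *price* to each edge whose upper end has level $t\ge2$. If that end is special, the edge has weight $1$ and its price is $1.056$. If that end is ordinary and the weight is $w$, the price is $w(a_t+w\varepsilon_t)$. We will use the following bounds.

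* An edge of weight $1$ has price at most $1.361$, and at most $1.012$ if $t\ge3$.
* An edge of weight $w\ge2$ is not a leg, so $t\ge w+1$. Its price is at most $\frac74w(t-\frac12)^{-1/2}$. This is at most $1.107w$, and at most $w$ if $t\ge4$.

*Step 3: comparing costs and prices.*

(a) *Ordinary vertices.* By the properties of $\psi$ and Lemma 7(i), an ordinary vertex of level $t$ has cost at most
$$\log(1/\varepsilon_t)-1+\psi\Big(\varepsilon_t+\sum\varepsilon_tw^2\Big)\le(t-1)a_t+\sum\psi(\varepsilon_tw^2).$$
By (4), $(t-1)a_t=(k^--k^+)a_t$. Sum over the ordinary vertices and collect the terms belonging to each edge.

An edge between two ordinary vertices contributes at most $0$, by Lemma 7(ii). For any other edge that occurs, the ordinary vertex is its upper end, and the edge contributes $wa_t+\psi(\varepsilon_tw^2)$. This is at most its price. So the total cost of the ordinary vertices is at most the total price of the edges reaching them from non-ordinary vertices.

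(b) *Special vertices.* Suppose a special vertex has $k\ge1$ downward edges. By (4), its upward weights sum to $k-1$, so its upward edges have total price at most $1.012(k-1)$. Its cost is $\log2$ if $k=1$, and at most $\log3$ otherwise. In both cases, its cost plus the price of its upward edges is at most $1.056k$. This is the price of its downward edges.

(c) *Vertices of level $1$.* Such a vertex has $k\ge1$ downward edges, which are legs of length one. Its upward weights $w_j$ sum to $k$. We claim that its cost plus the price of its upward edges is at most $2.166k$.

If $k=1$, the upward edge ends at a special vertex or at level at least $3$. The total is then at most $\log3+1.056<2.166$.

If $k\ge2$, then, since $w_j\le k$,
$$1+k+\sum_jw_j^2=1+2k+\sum_jw_j(w_j-1)\le(1+2k)\prod_j\frac{w_j+1}2.$$
Here $\log(1+2k)\le0.805k$. The term $\log\frac{w_j+1}2$ vanishes for $w_j=1$ and is at most $w_j/4$ otherwise. So this term plus the price of the $j$-th edge is at most $1.361w_j$. This proves the claim.

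*Step 4: summing.* Add (a), (b) and (c). All prices cancel except those of the legs of length at least $2$. Therefore
$$\sum_{v\notin F_i}\kappa_i(v)\le1.361\cdot\#\{\text{legs of }F_i\}+0.805\cdot\#\{\text{legs of }F_i\text{ of length one}\}.$$
Every edge of $P$ is a leg of exactly two facets, one at each end. So there are $nf$ legs in total, and $\eta nf$ of them have length one. Sum over $i$, divide by $f$, and apply (8). ∎
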